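# The complexity of the Hurwitz existence problem for 2-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orbifold form of the Hurwitz existence problem asks whether one closed 2-orbifold covers another. Equivalently, it asks whether one cocompact Fuchsian group embeds in another with finite index. The problem is proven to be NP-complete, already in genus 0. For covers of fixed degree $d$, it is solved in polynomial time when $d\le 3$ and is NP-complete when $d=4$ or $d\ge 17$. If mirrors are allowed, a single fixed target suffices for NP-completeness.

Two further problems are proven NP-hard: the covering problem for Seifert rational homology spheres, and the realizability of branch data over three points written in multiplicity notation.

**Contents**

1. Introduction
2. Covers and partitions
3. Genus 0
4. Fixed degree
5. A fixed target
6. Three branch points
7. Further directions

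## 1. Introduction

### 1.1 Existence of covers

A branched cover of closed surfaces of degree $d$ determines a partition of $d$ over each branch point. Hurwitz asked in 1891 which collections of partitions occur. Over an orientable base of positive genus, the Riemann–Hurwitz formula is the only constraint [7, 10]. Over the sphere there are infinitely many exceptions, and no general criterion is known. See [7, 23] for examples, [18] for plane graphs, and [21] for recent work in prime degree.

We study the computational complexity of the existence question. An NP-hard problem has no criterion that can be tested in polynomial time unless P = NP. It has no complete list of obstructions with polynomial-size certificates unless NP = coNP.

### 1.2 Equivalent forms

Let
$$O=(g;\,m_1,\dots,m_k)$$
denote the closed orientable 2-orbifold of genus $g$ with cone points of orders $m_i\geq 2$. We assume $O$ is hyperbolic:
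$$\chi(O)=2-2g-\sum_i\left(1-\frac1{m_i}\right)<0 .$$
The fundamental group $\Gamma(O)$ is a cocompact Fuchsian group whose isomorphism type determines $O$ [15]. For two such orbifolds, the following questions are therefore the same:

(i) Does $O'$ cover $O$?

(ii) Is $\Gamma(O')$ isomorphic to a subgroup of finite index in $\Gamma(O)$?

We call the question COVER. The degree is necessarily $d=\chi(O')/\chi(O)$. The two orbifolds may be compatible with several branch data, and COVER asks whether one of these is realizable.

Singerman [20] translated (ii) into a condition on permutations, and Hoare [9] extended the translation to groups with reflections. Edmonds, Ewing, and Kulkarni [6] gave a numerical answer when $\Gamma(O')$ is torsion free. Pascali and Petronio [19] used (i) systematically to study branch data.

Hardness results are known for neighbouring problems: covers of graphs [1], quadratic equations in free groups [13], and products of conjugacy classes in symmetric groups without a transitivity condition [17]. We know of no earlier determination of the complexity of COVER.

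### 1.3 Results

In the input, the genus is written in unary and the cone points are listed one at a time. Their orders are written in binary unless stated otherwise.

**Theorem 1.1.** *COVER is NP-complete. It remains so when both orbifolds have genus 0, the degree is prime, and the orders are written in unary.*

**Corollary 1.2.** *Deciding whether one triangulated closed 3-manifold is a topological covering space of another is NP-hard, even for Seifert rational homology spheres.*

Let $\mathrm{COVER}_d$ be the problem of deciding whether $O'$ covers $O$ with degree $d$.

**Theorem 1.3.** *The problem $\mathrm{COVER}_d$ is solvable in polynomial time for $d\le3$. It is NP-complete for $d=4$ and for every $d\ge17$.*

We may instead fix the target. Let $O_*$ be a pair of pants with three mirror boundary circles, carrying corners of orders
$$(3),\qquad (5),\qquad (7,2,2).$$

**Theorem 1.4.** *Deciding whether a given compact 2-orbifold with mirrors covers $O_*$ is NP-complete. For a fixed orientable target, COVER is not NP-hard unless P = NP.*

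Finally, consider a prescribed branch datum. A partition is in *multiplicity notation* if it is written $(a_1^{e_1},\dots,a_r^{e_r})$, with all $a_i$ and $e_i$ in binary.

**Theorem 1.5.** *In multiplicity notation, deciding whether three partitions are the branch datum of a rational function is NP-hard, even when one partition consists only of 2's.*

These results do not determine the complexity of realizing a prescribed branch datum when all of its parts are listed separately. That question remains open; see Section 7.

## 2. Covers and partitions

### 2.1 Notation and conventions

All covers are connected, and all reductions are polynomial-time many-one reductions. For a partition $\pi$ of $d$ with $l(\pi)$ parts, let
$$v(\pi)=d-l(\pi).$$
A *datum* is a list $\pi_1,\dots,\pi_k$ of partitions of $d$. Its total ramification is $v=\sum v(\pi_i)$.

We use two classical existence results. The first is due to Husemoller [10]; see also [7]. The second is due to Thom [22] for $v=2d-2$, and to Edmonds, Kulkarni, and Stong [7] in general.

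**Proposition 2.1.** *A datum with $v$ even is realized by a branched cover in each of the following cases:*

*(i) the base is orientable of positive genus;*

*(ii) the base is the sphere, $v\geq 2d-2$, and one of the partitions is $(d)$.*

### 2.2 The counting equation

In a cover $O'\to O$, a point of local degree $a$ over a cone point of order $m$ has order $m/a$. Points of order 1 are smooth.

Let $O'$ have genus $g'$ and $k'$ cone points. Let $A(m)$ and $B(m)$ be the numbers of cone points of order $m\geq2$ in $O$ and $O'$ respectively. By Riemann–Hurwitz, the number of smooth points of $O'$ lying over cone points of $O$ must be
$$B(1)=2-2g'-d(2-2g-k)-k'.$$
Extend $A$ and $B$ by zero to $\mathbb Q_{>0}$.

Given a datum indexed by the cone points of $O$, let $n_a(m)$ be the total number of parts equal to $a$ over the points of order $m$.

**Lemma 2.2.** *The orbifold $O'$ covers $O$ with degree $d$ if and only if some realizable datum satisfies*
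$$B(m)=\sum_{a=1}^d n_a(am)\qquad\text{for all } m\in\mathbb Q_{>0}. \tag{1}$$
*Every datum satisfying (1) has $v=2g'-2-d(2g-2)$.*

*Proof.* Necessity is immediate. Conversely, summing (1) shows that the datum has $k'+B(1)$ parts, which gives the formula for $v$. A realization therefore has genus $g'$. Since $B$ vanishes off the integers, every part divides the order of the cone point below it. The realization is thus an orbifold cover, and by (1) its cone orders are those of $O'$. ∎

### 2.3 Certificates

**Lemma 2.3.** *COVER and $\mathrm{COVER}_d$ lie in NP.*

*Proof.* Since $\chi(O)\le-1/42$, we have $d\le42(2g'+k')$. The degree is therefore polynomially bounded. Following [20], a certificate is a transitive tuple in $S_d$ satisfying
$$[a_1,b_1]\cdots[a_g,b_g]\,\sigma_1\cdots\sigma_k=1,$$
such that the cycle types of the $\sigma_i$ solve (1). ∎

## 3. Genus 0

### 3.1 The orbifolds

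We reduce from EXACT COVER BY 3-SETS, which is NP-complete [8]. An instance consists of a set $X$ of size $3n$ and distinct 3-element subsets $S_1,\dots,S_k$. The question is whether $n$ of the subsets partition $X$. We may assume that $k\geq\max(n,3)$ and that the subsets cover $X$.

Label the elements $x\in X$ by the first $3n$ primes $p_x\geq7$, and let
$$P_j=\prod_{x\in S_j}p_x .$$
Let $d$ be the least prime greater than $3\sum_jP_j$. Define
$$v_0=3\sum_jP_j-\sum_xp_x-(k-n),\qquad e=d-1-v_0 .$$
Then $0\le v_0<d$, so $e\geq0$. All of these integers are bounded by a polynomial in $n$ and $k$.

Let $O$ be the sphere with the following cone points:

- a point $z_j$ of order $15P_j$ for each $j$;
- $e$ points of order 2;
- one point of order $d$.

Let $O'$ be the sphere with the following cone points:

| order | number of points |
|---|---|
| $15P_j$ | $d-3P_j$, for each $j$ |
| $15p_x$ | $p_x$, for each $x$ |
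| $5$ | $k-n$ |
| $2$ | $e(d-2)$ |

Both orbifolds can be written in unary in polynomial time.

**Lemma 3.1.** $\chi(O')=d\,\chi(O)<0$.

*Proof.* Let $\rho=\sum_j1/(15P_j)$. The orbifold $O'$ has $kd-v_0+e(d-2)$ cone points. The reciprocals of their orders sum to
$$d\rho-\frac k5+\frac{3n}{15}+\frac{k-n}5+\frac{e(d-2)}2=d\rho+\frac{e(d-2)}2 .$$
Using $v_0+e=d-1$, we obtain
$$\chi(O')=d+1-kd-\frac{ed}2+d\rho=d\,\chi(O).$$
The orbifold $O$ is hyperbolic because it has at least three cone points of order greater than 3. ∎

### 3.2 Proof of Theorem 1.1

Suppose an exact cover is given. If $S_j$ is not chosen, assign to $z_j$ the partition $(3P_j,1^{d-3P_j})$. If $S_j$ is chosen, assign $p_x$ parts of size $P_j/p_x$ for each $x\in S_j$, together with $d-3P_j$ parts of size 1. These $k$ partitions have total ramification $v_0$.

Assign $(2,1^{d-2})$ to each point of order 2, and $(d)$ to the point of order $d$. The full datum has
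$$v=v_0+e+(d-1)=2d-2.$$
By Proposition 2.1(ii), it is realized by a sphere. The resulting orbifold is $O'$.

Conversely, suppose $O'$ covers $O$. The degree is $d$ by Lemma 3.1. Among the cone orders of $O$, the number $15P_j$ divides only that of $z_j$. Hence all $d-3P_j$ points of order $15P_j$ lie over $z_j$, each with local degree 1. The remaining points over $z_j$ have total local degree $3P_j$.

None of these remaining points is smooth, since a smooth point would have local degree $15P_j$. None has order 2, since $15P_j$ is odd.

A point of order 5 must lie over some $z_j$. It has local degree $3P_j$ there and completes the fibre. So exactly $n$ of the fibres over the $z_j$ contain no point of order 5.

Consider one such fibre, and let $c_x$ be the number of its points of order $15p_x$. Then
$$\sum_{x\in S_j}c_x\,\frac{P_j}{p_x}=3P_j,\qquad c_x\le p_x .$$
Hence $c_x=p_x$ for all three $x\in S_j$: the fibre contains every point of order $15p_x$. The $n$ corresponding sets are therefore disjoint and form an exact cover.

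Lemma 2.3 completes the proof. ∎

### 3.3 Proof of Corollary 1.2

Let $M$ and $M'$ be the unit tangent bundles of $O$ and $O'$. They are Seifert manifolds over spheres with nonzero Euler number, hence rational homology spheres. Each is obtained from the product of a planar surface and a circle by Dehn fillings with polynomially bounded coefficients. They can therefore be triangulated in polynomial time.

A cover $O'\to O$ induces a cover $M'\to M$. For the converse, use the central extension
$$1\to\mathbb Z\to\pi_1(M)\to\Gamma(O)\to1 .$$
If $\pi_1(M')$ has finite index in $\pi_1(M)$, its image in $\Gamma(O)$ is a cocompact Fuchsian group and has trivial centre. That image is therefore the quotient of $\pi_1(M')$ by its centre, which is $\Gamma(O')$. Hence $O'$ covers $O$. ∎

## 4. Fixed degree

### 4.1 Overview

For a finitely supported function $f:\mathbb Q_{>0}\to\mathbb Z$, define
$$(Uf)(m)=f(2m),\qquad (Vf)(m)=f(3m).$$
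Such functions form a free module over $\mathbb Z[U^{\pm1},V^{\pm1}]$. In this ring $U-2$ and $V-3$ are non-associate primes. Hence
$$(U-2)f+(V-3)h=0\iff f=(V-3)t,\quad h=(2-U)t \tag{2}$$
for some finitely supported integer function $t$.

Relation (2) converts the counting equation into a system of local inequalities. In degree 3 the system is solved by a monotone iteration. In degree 4 it contains three basic pieces, from which an arbitrary planar formula is obtained by gluing.

### 4.2 Degrees at most 3

The case $d=1$ is trivial. For $d=2,3$, every solution of (1) is realizable. This follows from Proposition 2.1, except over the sphere when $d=3$ and every nontrivial partition is $(2,1)$. In that case their number is even and at least 4, and we use the monodromy
$$(12),(12),(23),\dots,(23).$$

For $d=2$, equation (1) reads $(U-2)n_2=B-2A$. It determines $n_2$ from the largest order downwards. We check the equation, integrality, and the bounds $0\le n_2\le A$.

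For $d=3$, let $x,y,z$ count the partitions $(1^3),(2,1),(3)$ over points of each order. Then $x=A-y-z$, and (1) reads
$$(U-2)y+(V-3)z=B-3A .$$
First ignore nonnegativity. In polynomial time we can find an integer solution $y_0,z_0$ supported on $\operatorname{supp}A$, or show that none exists [12]. Let $x_0=A-y_0-z_0$. By (2), it remains to find a finitely supported integer function $t$ satisfying, for all $m$,
$$\begin{aligned}
y_0(m)+t(3m)-3t(m)&\geq0,\\
z_0(m)+2t(m)-t(2m)&\geq0,\\
x_0(m)+t(m)+t(2m)-t(3m)&\geq0 .
\end{aligned}\tag{3}$$

For any solution, $(V-3)t=y-y_0$ is supported on $\operatorname{supp}A$. Considering the extreme points of $\operatorname{supp}t$ along each progression $3^{\mathbb Z}m$, we see that $t$ is supported on
$$\Omega=\{m\in\mathbb Z_{>0}: 3^jm\in\operatorname{supp}A\text{ for some }j\geq0\}.$$
This set has polynomial size. Moreover,
$$t(m)=\sum_{j\geq0}3^{-j-1}(y_0-y)(3^jm).$$
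Since $0\le y\le k$, it follows that
$$\tau(m)-\frac k2\le t(m)\le\tau(m),\qquad\text{where }\ \tau(m)=\sum_{j\ge0}3^{-j-1}y_0(3^jm).$$

Each inequality in (3) has exactly one variable with a negative coefficient. We apply the standard iteration for constraints closed under maxima [11]. Start with $t=\lfloor\tau\rfloor$ on $\Omega$ and $t=0$ elsewhere. While some inequality fails, decrease its variable with negative coefficient by 1. Reject if that variable lies outside $\Omega$ or drops below its lower bound.

The current $t$ always dominates every solution. Indeed, a solution dominated by $t$ must be strictly smaller in the variable being decreased, or it would violate the same inequality. The procedure is therefore correct, and it stops after $O(k|\Omega|)$ steps. ∎

### 4.3 The degree 4 inequalities

Identify the *site* $(i,j)\in\mathbb Z^2$ with the order $2^{M-i}3^{M+j}$. Here $M$ is chosen so that both exponents are positive at all sites in use. The operators $U$ and $V$ evaluate a function at the western neighbour $W$ and the northern neighbour $N$ of a site.

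Let $\alpha,\beta,\gamma:\mathbb Z^2\to\mathbb Z$ be finitely supported, with $\beta\equiv\gamma \pmod 2$. Set
$$A=\alpha+\frac{\beta+\gamma}2,\qquad B=\alpha+2\gamma+U\beta+V\alpha, \tag{4}$$
and assume $A,B\geq0$.

**Lemma 4.1.** *Equation (1) has a solution by partitions of 4 if and only if there are finitely supported integer functions $t,r$, with $r\geq0$, satisfying at every site $s$:*
$$\begin{aligned}
t_W-2t_s&\le\alpha_s, &&\text{(I)}\\
3t_s-t_N+2r_s+r_W&\le\beta_s, &&\text{(II)}\\
t_s+t_N-2t_W-r_W&\le\gamma_s. &&\text{(III)}
\end{aligned}$$

*Proof.* Let $h=(n_1-n_3)/2$. The prescribed parts can be grouped into $A$ partitions of 4 exactly when $n_4,n_3,n_2,h$ are nonnegative integers and
$$n_4+n_3+\frac{n_2+h}2=A .$$
Equation (1) becomes
$$n_3+2h+Un_2+Vn_3+U^2n_4=B.$$

The quadruple $(n_4,n_3,n_2,h)=(0,\alpha,\beta,\gamma)$ solves both linear equations. Let $(r,\delta_3,\delta_2,\delta_h)$ be the difference between another integer solution and this one. The two equations give
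$$\delta_h=-\delta_2-2\delta_3-2r,\qquad (U-2)\bigl(\delta_2+(U+2)r\bigr)+(V-3)\delta_3=0 .$$
By (2), the general solution is
$$n_4=r,\qquad n_3=\alpha+(2-U)t,$$
$$n_2=\beta+(V-3)t-(U+2)r,\qquad h=\gamma+(2U-V-1)t+Ur .$$
Nonnegativity of these four functions is the stated system. ∎

### 4.4 The basic pieces

A *circuit* is a finite set of *live* sites together with pieces of three kinds.

(i) An *arrow* runs from a live site to its live eastern or northern neighbour.

(ii) A *clause* of length $\ell\in\{2,3\}$ is a translate of the configuration
$$x_i=(-i,-i)\quad(0\le i\le\ell),$$
$$y_i=(-i,1-i),\qquad w_i=(1-i,-i)\quad(1\le i\le\ell).$$
The $x_i$ and $y_i$ are live, and the $w_i$ are not. For $\ell=3$ the picture is
$$\begin{matrix}
\cdot&\cdot&y_1&x_0\\
\cdot&y_2&x_1&w_1\\
y_3&x_2&w_2&\cdot\\
x_3&w_3&\cdot&\cdot
\end{matrix}$$
Clauses are pairwise disjoint. The only arrows meeting a clause are northward arrows leaving the $y_i$.

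(iii) A *conflict* consists of a live site $s$ and its live northern neighbour, with no arrow between them. The western neighbour of $s$ is not live. None of these three sites belongs to a clause.

A *solution* of the circuit assigns 0 or 1 to each live site other than the $x_i$, subject to three rules:

- values do not decrease along arrows;
- each clause has some $y_i$ of value 1;
- no conflict has both values equal to 1.

Choose a rectangle containing the circuit with a margin of several sites. Outside it, set $\alpha=\beta=\gamma=0$. Inside it, the default values are $\alpha=1$, with $\beta=3$ at live sites and $\beta=0$ elsewhere. We make the following changes:

| site | value |
|---|---|
| head of an eastward arrow | $\alpha=0$ |
| tail of a northward arrow | $\beta=2$ |
| lower site of a conflict | $\gamma=1$ |
| $x_0$ | $\alpha=-1$ |
| $x_\ell$ | $\beta=2$ |
| $w_i$ | $\beta=1,\ \gamma=-1$ |

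If $\sum\beta$ is odd, also set $\beta=1$ at one site of the rectangle far from the circuit. Wherever $\gamma$ is still unspecified, choose $\gamma\in\{2,3\}$ congruent to $\beta$ modulo 2.

Then $\beta\equiv\gamma \pmod 2$ everywhere, and $A\ge0$. Also $B\geq0$. At $w_i$ we have $B\ge1-2+2-1=0$. At the other sites of the rectangle we have $\gamma\geq1$, while $\alpha\geq-1$ everywhere. Outside the rectangle, every term of $B$ is nonnegative.

**Lemma 4.2.** *The system of Lemma 4.1 is solvable if and only if the circuit has a solution.*

*Proof.* Suppose $t,r$ solve the system. Since $\alpha\le1$, induction from the west using (I) gives $t\geq0$. Inequality (II) gives $3t_s\le\beta_s+t_N$. Induction from the north then shows that $t\le1$, and that $t=0$ off the live sites.

We check the three rules.

*Arrows.* An eastward arrow gives $t_W\le2t_s$. A northward arrow gives $3t_s-t_N\le2$. In both cases, $t$ does not decrease along the arrow.

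*Conflicts.* Let $s$ be the lower site. Its western neighbour has $\beta=0$, so (II) there gives $2r_W\le1$. Hence $r_W=t_W=0$, and (III) at $s$ reads $t_s+t_N\le1$.

*Clauses.* Suppose $t$ vanishes at every $y_i$. By (I), $t(x_0)=1$. If $t(x_{i-1})=1$, then (III) at $w_i$ and (II) at $x_i$ give
$$2t(x_i)+r(x_i)\geq2,\qquad 3t(x_i)+2r(x_i)\le3 .$$
These force $t(x_i)=1$. By induction $t(x_\ell)=1$, which contradicts (II) at $x_\ell$, where $\beta=2$.

Conversely, take a solution of the circuit as the values of $t$. In each clause choose $j$ with $t(y_j)=1$, and define
$$(t,r)(x_i)=\begin{cases}
(1,0)&\text{if } i<j\text{ or }i=j=\ell,\\
(0,2)&\text{if } i=j<\ell,\\
(0,1)&\text{if } i>j.
\end{cases}$$
Set all remaining values of $t$ and $r$ to zero.

The function $r$ enters only the inequalities at $x_i$ and $w_i$ for $i\geq1$. At $x_i$, the left side of (II) is at most 3, and it is at most 2 when $i=\ell$. At $w_i$, inequalities (II) and (III) read
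$$r(x_i)-t(x_{i-1})\le1,\qquad t(x_{i-1})-2t(x_i)-r(x_i)\le-1 .$$
Both hold in all three cases. Inequality (I) holds at $x_0$ because $t(x_0)=1$. Every other inequality either holds by the default values or expresses the rule for an arrow or a conflict. ∎

### 4.5 Gluing

Satisfiability is NP-complete for formulas with the following properties [14, 4]:

- the incidence graph of clauses and variables is planar;
- each clause has two or three literals;
- each variable occurs three times, twice with one sign and once with the other.

Direct the edges of the incidence graph from clauses to variables. A planar bipartite graph directed from one class to the other has a planar drawing in which every edge rises [5]. Such a drawing can be found in polynomial time [5, 2].

Perturb the vertices to distinct heights and sweep a horizontal line upwards. At a clause, two or three consecutive edges appear on the line. At a variable, three consecutive edges disappear.

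We reproduce the sweep on $\mathbb Z^2$, representing edges by *strands* of northward and eastward arrows. A gap of any required constant width can be opened by moving strands east, one per row, starting with the rightmost. The following operations are then available.

(a) Place a clause in a gap and start a strand at each $y_i$.

(b) Split a strand by giving one of its sites both a northward and an eastward arrow.

(c) Merge two neighbouring strands by running the left one east into the right one.

(d) End two neighbouring strands in a conflict. With the strands at least two columns apart and above all previous pieces, stop the right one at a site $s$. Continue the left one for one more row, and then east to the northern neighbour of $s$.

At a clause of the formula, use (a). At a variable, there are two cases. If the two strands of equal sign are neighbours, merge them and end the result in a conflict with the third strand. Otherwise, split the middle strand and end its two branches in conflicts with the outer strands.

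The resulting circuit has polynomial width and height. A satisfying assignment solves it: give each strand the truth value of its literal. Conversely, a solution of the circuit selects a literal occurrence in every clause. The value 1 propagates along the corresponding strands, so the conflicts prevent opposite literals from both being selected. The formula is then satisfiable.

### 4.6 Proof of Theorem 1.3 in degree 4

Define $A$ and $B$ from the circuit by (4). Let $O$ be the torus with $A(m)$ cone points of order $m$. The integer
$$v=4\sum A-\sum B=2\sum\alpha+\sum\beta$$
is positive and even. Let $O'$ have genus $1+v/2$ and $B(m)$ cone points of order $m$. This choice of genus gives $B(1)=0$ in Section 2.2.

Both orbifolds are hyperbolic. They have polynomially many cone points, whose orders have polynomially many digits.

By Proposition 2.1(i), every solution of (1) is realizable. Lemmas 2.2, 4.1, and 4.2 now show that $O'$ covers $O$ with degree 4 exactly when the formula is satisfiable. ∎

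### 4.7 Higher degrees

Fix $d\geq17$ and let $e=d-4\geq13$. We first choose a partition $\kappa$ of $e$ into parts prime to 6.

If $e$ has a prime factor $f\geq5$, let $\kappa$ consist of $e/f$ parts equal to $f$.

Otherwise $e=2^a3^b\geq16$, and we choose $q\in\{5,7\}$ as follows.

- If $e\equiv0$ or $4\pmod6$, take $q=5$. If $e\equiv2\pmod6$, so that $e\geq32$, take $q=7$. Put $f=e-q$ and $\kappa=(f,q)$.
- If $e=3^b$, take $q=5$ for $b$ odd and $q=7$ for $b$ even. Put $f=(e-q)/2$ and $\kappa=(f,f,q)$.

In both cases $f$ is prime to 6 and $f>q+4$.

Start from the orbifolds of Section 4.6, and multiply all cone orders by the product of the distinct parts of $\kappa$. For each cone point of $O$, of new order $m$, and each part $a$ of $\kappa$, add to $O'$ a cone point of order $m/a$. We say this point has *type* $a$. Adjust the genus of $O'$ so that $B(1)=0$ in degree $d$. The new genus is an integer because all parts of $\kappa$ are odd.

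A solution of (1) in degree 4 gives a solution in degree $d$ by adjoining $\kappa$ to every partition. It is realizable by Proposition 2.1(i).

Conversely, consider a cover of degree $d$. All cone orders $m_z$ of $O$ have the same prime-to-6 part. Hence a point of type $a$ has local degree divisible by $a$.

Let $H$ be the sum of the parts of $\kappa$ equal to $f$. Let $L(z)$ be the total local degree of the points of type $f$ over $z$. Both numbers are multiples of $f$, and $d<H+f$. Therefore $L(z)\le H$. On the other hand,
$$\sum_z\frac{L(z)}{m_z}=\sum_{z'\text{ of type }f}\frac1{m_{z'}}=\sum_z\frac H{m_z}.$$
So $L(z)=H$ for every $z$.

If $q$ is present, the remaining degree in each fibre is $q+4<2q$. The same argument shows that points of type $q$ contribute exactly $q$ to each fibre.

The original cone points of $O'$ thus contribute exactly 4 to every fibre. Their local degrees solve (1) in degree 4. The proof of Theorem 1.3 is complete. ∎

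## 5. A fixed target

### 5.1 Overview

A compact 2-orbifold with mirrors is specified by its underlying surface, its cone orders, and the cyclic word of corner orders on each boundary circle [15]. A corner of order $q$ has a dihedral local group of order $2q$. It contributes $-\frac12(1-1/q)$ to the Euler characteristic.

A cover of $O_*$ is obtained by gluing copies of a fixed cell decomposition. The number of copies is linear in the size of the input. The signature of the cover can be read from the gluing in polynomial time, as in [9]. The problem therefore lies in NP.

For hardness, we use a single boundary word to force a connected cover to separate along arcs into many pieces. The pieces serve as bins in a packing problem, as do the surfaces of [13] and the orbits of [17].

### 5.2 The orbifold

An instance of 3-PARTITION consists of integers $a_1,\dots,a_{3m}$ and $b$ satisfying
$$b/4<a_i<b/2,\qquad\sum a_i=mb .$$
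The question is whether the $a_i$ can be grouped into $m$ sets of sum $b$, which are necessarily triples. The problem is NP-complete for unary input [8]. We assume $m\geq2$.

Let $O'$ be the planar orbifold without cone points whose mirror boundary consists of:

(i) $m$ circles, each with $b$ corners of order 3;

(ii) for each $i$, a circle with $a_i$ corners of order 5;

(iii) $m(b-3)$ circles with word $(7,2,2)$;

(iv) one circle $C$ with word
$$(7,2,2,7,2,2,7)\;(7)^{m-2}\;(7,2,2,7,2,2,7)\;(7,2,2,7)^{m-2}.$$

Put $d=mb$. The underlying surface has Euler characteristic $1-m-d$. There are $d$ corners of each of the orders 3, 5, 7, and $2d-4m+4$ corners of order 2. Hence
$$\chi(O')=-d-\frac d2\left(\frac23+\frac45+\frac67+1\right)=d\,\chi(O_*).$$

Let $E$ be the side of $O_*$ joining the two corners of order 2.

### 5.3 Proof of Theorem 1.4

Suppose the integers can be grouped. For each triple $(a_i,a_j,a_l)$, the datum
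$$(b),\qquad(a_i,a_j,a_l),\qquad(3,1^{b-3})$$
has $v=2b-2$. Proposition 2.1(ii) gives a planar cover of the pair of pants with these boundary degrees. Over the third boundary circle, the component of degree 3 contains three lifts of $E$.

Glue the $m$ covers in a chain along such lifts, identifying points with the same image in $E$. Each glued side becomes an interior arc along which the map folds. At each end of the arc, two right-angled corners join to form a smooth mirror point. The result is a planar orbifold cover of $O_*$.

The $m$ distinguished circles merge into one. An end piece contributes $(7,2,2,7,2,2,7)$ to its word. A middle piece contributes $(7)$ on one side of the chain and $(7,2,2,7)$ on the other. By choosing the outgoing lift of $E$, we place all the short contributions on the same side. We obtain the word of $C$. Every other boundary word is invariant under reversal, so the cover is $O'$.

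Conversely, let $O'\to O_*$ be a cover. Its degree is $d$. For $q=3,5,7$, the $d$ corners of order $q$ must map with local degree 1 to the corner of order $q$. They therefore exhaust its fibre. Every side of $O_*$ other than $E$ ends at one of these three corners, so all its lifts are mirrors.

Now consider a preimage of an endpoint of $E$. Its local group is a subgroup of $(\mathbb Z/2)^2$ containing the reflection in the other side at that endpoint. There are two possibilities. Either the point is a corner of order 2, or it is a smooth mirror point at which exactly one interior lift of $E$ ends.

The interior lifts of $E$ are thus disjoint properly embedded arcs. Between consecutive corners of order 7 on a boundary circle lie either two corners of order 2 or one arc endpoint. The circles (iii) contain no endpoints. The circle $C$ has $3m$ corners of order 7 and $m+2$ pairs of corners of order 2, so it contains $2(m-1)$ endpoints.

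There are therefore $m-1$ arcs, all with both ends on $C$. Since $O'$ is planar, they cut it into exactly $m$ pieces. The interior of each piece covers the interior of the pair of pants. Its degree equals both its number of corners of order 3 and its number of corners of order 5.

Each piece contains at least one of the $m$ circles (i), hence exactly one. It has degree $b$. The circles (ii) in that piece then have $\sum a_i=b$, which solves the instance.

Finally, fix an orientable target $O$. Every cone order of a cover divides a cone order of $O$, so only finitely many orders occur. After sorting the cone points, there are only polynomially many positive instances of length at most $n$. By Mahaney's theorem [16], such a language is not NP-hard unless P = NP. ∎

## 6. Three branch points

We prove Theorem 1.5. A genus 0 cover with datum $\lambda,(2^D),\mu$ corresponds to a connected plane map with $D$ edges, vertex degrees $\lambda$, and face degrees $\mu$. The obstruction used below is the familiar one coming from a two-colouring [7]. The construction is a special case of the weighted trees underlying [3].

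We reduce from PARTITION, which is NP-complete for binary input [8]. Given positive integers $c_1,\dots,c_r$ of sum $2T$, it asks for a subfamily of sum $T$. Put $D=2T+1$ and
$$\lambda=(2c_1,\dots,2c_r,1,1),\qquad\mu=(2r+2,\,2^{D-r-1}).$$
The three partitions have size $2D$ and a total of $2D+2$ parts. In multiplicity notation, the datum has polynomial length.

Suppose the plane map exists. All face degrees are even, so the map is bipartite. Each colour class has degree sum $D$, which is odd. Each class therefore contains exactly one vertex of degree 1, and its remaining vertices give a subfamily of sum $T$.

Conversely, suppose the $c_i$ split into two families of sum $T$. Divide $\{1,\dots,D\}$ into consecutive *black* intervals whose lengths are 1 followed by the numbers $2c_i$ of the first family. Divide it again into *white* intervals whose lengths are the numbers $2c_i$ of the second family followed by 1. Black cuts occur after odd integers and white cuts after even integers, so no two cuts coincide.

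Place the intervals in order as vertices on two parallel lines. For each $j$, draw an edge joining the black and white intervals that contain $j$. Drawn in order, these edges do not cross. Consecutive edges share a vertex, so the map is connected.

There are $r$ cuts in total. Each of the other $D-1-r$ pairs of consecutive edges bounds a face of degree 2. By Euler's formula there is exactly one further face, and its degree is $2r+2$. The datum is realized. ∎

## 7. Further directions

### 7.1 Prescribed data

In Theorems 1.1 and 1.3, the difficulty lies in selecting a branch datum compatible with the two orbifolds. In Theorem 1.5, it relies on a degree exponential in the length of the input. Neither argument applies to a prescribed datum whose degree is polynomially bounded. That problem lies in NP, and we do not know whether it lies in P.

### 7.2 Remaining cases

The argument of Section 4.7 also proves NP-completeness for $d=9,11,14,15$, since $d-4$ then has a prime factor at least 5. The complexity of $\mathrm{COVER}_d$ is left undetermined for
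$$d=5,6,7,8,10,12,13,16 .$$

For a fixed orientable target, Theorem 1.4 rules out NP-hardness unless P = NP, but it does not supply a polynomial-time algorithm. Targets with triangle fundamental group are the natural first case.
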